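\documentclass{llncs}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\conv}{\operatorname{conv}}

\renewenvironment{proof}
{{\bf Proof:}}{\hspace*{\fill}$\Box$\par\vspace{2mm}}

\begin{document}
\title{Point-Set Embeddings of Outerplanar Graphs\\ in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a deterministic algorithm that draws any $n$-vertex outerplanar graph on any set of $n$ points in general position, with straight-line edges and no crossings, in $O(n\log n)$ time and $O(n)$ space. This matches the known lower bound and closes the gap left by Bose's $O(n\log^3 n)$-time algorithm from 1997.
\end{abstract}

\section{Introduction}\label{se:intro}

Drawing a graph on a prescribed set of points is one of the classical problems of graph drawing. A \emph{point-set embedding} of an $n$-vertex graph $G$ on a set $P$ of $n$ points is a planar straight-line drawing of $G$ whose vertices are the points of $P$. In 1991, Gritzmann et al.~\cite{gmpp} proved that an outerplanar graph has a point-set embedding on every set of the right size in general position; see also Casta\~neda and Urrutia~\cite{cu}. No other graph has this property, as point sets in convex position show. Beyond outerplanar graphs, deciding whether an embedding exists is NP-complete~\cite{cabello}, although it takes polynomial time for plane graphs with bounded treewidth and bounded face degree~\cite{bv}. Depian et al.~\cite{ddkps} give a recent overview of the problem and of its variants.

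When an embedding is guaranteed to exist, the question is how fast it can be found. For trees, the answer has long been known. Ikebe et al.~\cite{iptt} showed that a rooted tree can be embedded with its root on any prescribed point, and Bose et al.~\cite{bms} showed that this takes $\Theta(n\log n)$ time. For outerplanar graphs, the proofs in~\cite{cu,gmpp} give $O(n^2)$-time algorithms. In 1997, Bose~\cite{bose} reduced the running time to $O(n\log^3 n)$. He matched the $\Omega(n\log n)$ lower bound of~\cite{bms} in the special case in which the dual tree of the graph is a path. To the best of our knowledge, no better bound has been published for the general case. One logarithmic factor can be saved routinely with the later dynamic convex hull of Brodal and Jacob~\cite{bj,jb}, so we regard $O(n\log^2 n)$ as the bound to beat.

In this paper, we close the gap: every outerplanar graph can be embedded on every point set in general position in $O(n\log n)$ time and $O(n)$ space (Theorem~\ref{th:main}). The algorithm is deterministic and can preserve a prescribed outerplane embedding. Table~\ref{ta:results} compares this result with the earlier ones.

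\begin{table}[tb]\footnotesize
\centering
\renewcommand{\arraystretch}{1.2}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{|l|c|c|}
\hline
Graph class & Running time & Ref.\\
\hline
{\em Trees} & $\Theta(n\log n)$ & \cite{bms}\\
\hline
{\em Maximal outerplanar, the dual tree is a path} & $\Theta(n\log n)$ & \cite{bose}\\
\hline
{\em Outerplanar} & $O(n^2)$ & \cite{cu,gmpp}\\
 & $O(n\log^3 n)$ & \cite{bose}\\
 & $\Theta(n\log n)$ & This paper\\
\hline
\end{tabular}
\vspace{2mm}
\caption{\small Time needed to construct a point-set embedding on $n$ points in general position.}
\label{ta:results}
\end{table}

We now sketch the algorithm. As in~\cite{bose,cu}, we triangulate the graph and draw one triangle at a time, going down the dual tree. Drawing a triangle amounts to cutting the current set of $m$ points by a line into two parts of prescribed sizes. Let $k$ be the smaller size. If the $k$ points are found and removed one by one with a dynamic convex hull, then the cut costs $O(k\log m)$ time, which adds up to $O(n\log^2 n)$. We need to bring the amortized cost down to $O(k\log (m/k))$. Linear-time selection does so when $k$ is a constant fraction of $m$, and a dynamic convex hull does so when $k$ is polynomially smaller than $m$. The difficulty is that cuts of all sizes are interleaved. The small cuts need a convex hull data structure, and the large cuts cannot pay for rebuilding it.

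Our main contribution is a representation of a point set that answers small queries as fast as a dynamic convex hull and is almost unaffected by a large cut. We divide the circle of directions into sectors. A point that is nearly extreme in only one sector is kept in a dynamic convex hull dedicated to that sector. The points that are nearly extreme in several sectors are few and share one more dynamic convex hull. The other points are grouped according to a partition with low crossing number. A small query then involves at most three groups. At the same time, any line leaves almost all the points of almost all the groups on a single side, so a large cut can be performed by handing each group to the part that holds its majority and moving the few remaining points.

The resulting data structure (Theorem~\ref{th:structure}) is independent of graph drawing. It supports any on-line sequence of cuts by lines in $O(n\log n)$ total time, and it reports the first $k$ points of an $m$-point part that are met by a rotating line in $O(k\log(2m/k))$ amortized time.

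We work in the real RAM model. All the point sets are in \emph{general position}, that is, no three of their points are collinear, and all the logarithms are to base $2$.

Section~\ref{se:preliminaries} collects definitions and basic tools. Section~\ref{se:structure} develops the data structure, and Section~\ref{se:embedding} applies it to outerplanar graphs. Section~\ref{se:conclusions} discusses two questions that remain open.

\section{Preliminaries}\label{se:preliminaries}

A graph is \emph{outerplanar} if it can be drawn without crossings and with every vertex on the outer face. An \emph{outerplane embedding} of a connected graph consists of the circular orders of the edges around the vertices and of the outer face in such a drawing. A \emph{maximal outerplane graph} is a cycle, called the \emph{outer cycle}, together with a triangulation of its interior by chords. Its \emph{dual tree} has a node for each triangle and an edge for each chord.

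A \emph{direction} is a non-zero vector, considered up to positive scaling. An \emph{arc} is a closed interval of the circle of directions that spans an angle smaller than $\pi$. Thus, every direction of an arc is a non-negative combination of its endpoints. For a point $z$ and a direction $\theta$, let
\[
H(z,\theta)=\{y\in\mathbb R^2 : \langle y-z,\theta\rangle\geq 0\}.
\]
Any two halfplanes with the same direction are nested. For a finite point set $S$, the \emph{rank} of $z$ in direction $\theta$ is $\rk_S(z,\theta)=|S\cap H(z,\theta)|$. Ranks do not increase when points are removed from $S$.

\begin{lemma}\label{le:basic}
The following statements hold.
\begin{enumerate}[(a)]
\item If $\theta$ belongs to an arc with endpoints $\theta'$ and $\theta''$, then
$H(z,\theta')\cap H(z,\theta'')\subseteq H(z,\theta)\subseteq H(z,\theta')\cup H(z,\theta'')$.
\item For any direction $\theta$ and any $D\geq 0$, at most $D$ points $x\in S$ satisfy $\rk_S(x,\theta)\leq D$.
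\end{enumerate}
\end{lemma}

\begin{proof}
Statement~(a) holds because $\langle y-z,\theta\rangle$ is a non-negative combination of $\langle y-z,\theta'\rangle$ and $\langle y-z,\theta''\rangle$, with coefficients that are not both zero. For~(b), among the points in question take one, say $x$, that minimizes $\langle x,\theta\rangle$. Then $H(x,\theta)$ contains all of them.
\end{proof}

We use the following result as a black box.

\begin{theorem}[Brodal and Jacob~\cite{bj,jb}]\label{th:bj}
A set of at most $N$ points in the plane can be maintained deterministically, in space linear in its size, under insertions and deletions in $O(\log N)$ amortized time, so that an extreme point in a given direction, and the tangents to the convex hull through a given external point, can be found in $O(\log N)$ time.
\end{theorem}

A \emph{container} is an instance of this data structure, together with a doubly-linked list of its points and their number. Every point has a pointer to its container. By repeated extreme-point queries and deletions, we can take out of a container all its points in a given closed halfplane. If there are $h$ such points, this costs $O((h+1)\log N)$ amortized time.

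\subsection{Partitions and Thresholds}\label{sse:partitions}

A \emph{partition} of a point set $P$ divides $P$ into \emph{classes} and assigns to each class a closed convex polygon that contains it, called its \emph{cell}. The vertices of the cells are the \emph{corners} of the partition. The partition has \emph{crossing weight} at most $c$ if, for every line, the classes whose cells meet the line contain at most $c$ points in total. The next construction goes back to Willard~\cite{willard}; we include a proof in order to fix the parameters.

\begin{lemma}\label{le:partition}
Let $P$ be a set of $N$ points and let $j\geq 1$ be an integer with $3\cdot 4^j\leq N$. In $O(jN)$ time and $O(N+j4^j)$ space, we can construct a partition of $P$ with $4^j$ classes, with $O(j4^j)$ corners, and with crossing weight at most $4N(3/4)^j$.
\end{lemma}

\begin{proof}
We start from one class, whose cell is a rectangle, and we perform $j$ rounds. In each round, every class is bisected by a line, and its two halves are simultaneously bisected by a second line. Such a ham-sandwich line can be found in deterministic linear time~\cite{lms}. The points on the lines are distributed so that a class with $m$ points yields four classes with $\lfloor m/4\rfloor$ or $\lceil m/4\rceil$ points, one in each closed quadrant of the two lines. The new cells are the intersections of the old cell with the quadrants. Each final cell has at most $2j+4$ vertices, and the time and space bounds follow.

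Every class has at least three points, hence every cell has a non-empty interior. A line meets at most three of the four open quadrants defined by two lines, hence it meets the interiors of at most $3^j$ final cells. If a line meets a cell, then one of two sufficiently close parallel lines, one on each side, meets the interior of the cell. Thus, a line meets at most $2\cdot 3^j$ cells, and each class has at most $\lceil N/4^j\rceil\leq 2N/4^j$ points.
\end{proof}

The \emph{subdivision} defined by a set of corners is obtained by cutting the circle of directions at the four axis directions and at both normals of every line through two distinct corners. It consists of arcs with disjoint interiors. If the corners are sorted by $\langle \cdot,\theta\rangle$ for a direction $\theta$ in the interior of one of these arcs, then they are sorted, possibly with ties, for every direction of that arc.

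Fix a partition of $P$, a set $S\subseteq P$, and an integer $\kappa$ with $1\leq \kappa\leq |S|$. The \emph{$\kappa$-threshold} of $S$ in direction $\theta$ is the smallest halfplane $T(\theta)$ of the form $H(\cdot,\theta)$ such that the classes whose cells are contained in $T(\theta)$ have at least $\kappa$ points of $S$ in total.

\begin{lemma}\label{le:threshold}
Suppose that the partition has crossing weight at most $c$ and has $O(V)$ corners. Let $J$ be an arc of the subdivision defined by these corners, or by a superset of them.
\begin{enumerate}[(a)]
\item For every $\theta$, the classes whose cells meet $T(\theta)$ have fewer than $\kappa+c$ points of $S$ in total. In particular, $\kappa\leq |S\cap T(\theta)|<\kappa+c$.
\item There is a corner $v_J$ such that $T(\theta)=H(v_J,\theta)$ for every $\theta\in J$. Given the number of points of $S$ in each class, $v_J$ can be found in $O(V\log V)$ time.
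\end{enumerate}
\end{lemma}

\begin{proof}
The cells contained in the interior of $T(\theta)$ are contained in a smaller halfplane with the same direction, so their classes have fewer than $\kappa$ points of $S$. Every other cell that meets $T(\theta)$ meets its boundary line. This proves~(a).

For~(b), take a direction $\theta$ in the interior of $J$. Represent each cell by its vertex that minimizes $\langle\cdot,\theta\rangle$, and scan the representatives by decreasing value of $\langle\cdot,\theta\rangle$. Let $v_J$ be the representative at which the scanned classes first contain at least $\kappa$ points of $S$. Then $T(\theta)=H(v_J,\theta)$. The same representatives and the same order are valid for all the directions of $J$.
\end{proof}

The array of the corners $v_J$, with the arcs in circular order, is the \emph{threshold table}. For an arc $J$ with endpoints $\theta'$ and $\theta''$, we write $U_J=T(\theta')\cup T(\theta'')$. By Lemmata~\ref{le:basic}(a) and~\ref{le:threshold}(b),
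\begin{equation}\label{eq:cover}
T(\theta)\subseteq U_J \qquad\text{for every }\theta\in J.
\end{equation}

\section{Sweeping and Splitting Point Sets}\label{se:structure}

In this section we maintain a collection of disjoint point sets, which initially consists of a single set of $n$ points, under two operations.

The first operation is a query. Consider a point $z$, a direction $\theta_0$, and a sense of rotation. For $t\in[0,\pi]$, let $\theta_t$ be obtained by rotating $\theta_0$ by the angle $t$ in that sense. The \emph{entry time} $\tau(x)$ of a point $x$ is the smallest $t$ such that $x\in H(z,\theta_t)$. Two entry times can be compared in constant time by orientation tests. By Lemma~\ref{le:basic}(a) if $t<\pi$, and trivially if $t=\pi$, we have
\begin{equation}\label{eq:entry}
\{x:\tau(x)\leq t\}=H(z,\theta_0)\cup H(z,\theta_t).
\end{equation}
The two operations are the following.
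\begin{itemize}
\item A \emph{sweep} receives a set $S$ of the collection, a point $z$, a direction $\theta_0$, a sense of rotation, and an integer $k\geq 1$ with $\rk_S(z,\theta_0)\leq k\leq |S|$. It returns $k$ points of $S$ with the smallest entry times, in no particular order and with ties broken arbitrarily. We call $k$ the \emph{size} of the sweep.
\item A \emph{detachment} receives a set $S$ of the collection and the list of the points of a set $A\subset S$, where $1\leq |A|\leq |S|/2$ and some line strictly separates $A$ from $S\setminus A$. It replaces $S$ with $A$ and $S\setminus A$.
\end{itemize}

Section~\ref{sse:stages} describes how the sets are stored, and Sections~\ref{sse:sweeps} and~\ref{sse:detachments} implement the two operations. In all the time bounds, a container update is counted at its amortized cost.

\subsection{Stages and Invariants}\label{sse:stages}

The computation is organized in \emph{stages}. A stage starts with one set $P$ of $N$ points and looks after the subsets into which $P$ is later divided, as long as they have at least $W$ points, for a value $W$ that is polynomially smaller than $N$. A subset with fewer than $W$ points leaves the stage and starts a stage of its own. If $N$ is smaller than a sufficiently large constant, then $P$ and all its later subsets are stored as plain lists, and every operation takes constant time. From now on, we assume that $N$ exceeds this constant.

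Let
\[
d=\left\lfloor \frac{\log N}{100}\right\rfloor,\qquad
W=\left\lceil 4N(3/4)^{d}\right\rceil,\qquad
w=\left\lceil 4N(3/4)^{11d}\right\rceil,\qquad
V=N^{0.22}\log N.
\]
At the start of the stage, we apply Lemma~\ref{le:partition} to $P$ twice. With $j=d$ we get the \emph{coarse partition}, whose crossing weight is at most $W$. With $j=11d$ we get the \emph{fine partition}, whose crossing weight is at most $w$. The two partitions have $O(V)$ corners in total.

The \emph{sectors} are the arcs of the subdivision defined by the coarse corners. Their number is $M=O(d^2 16^d)$, which is in $O(V)$. The \emph{slices} are the $O(V^2)$ arcs of the subdivision defined by all the corners, coarse and fine. Every slice is contained in exactly one sector. Partitions, sectors, and slices do not change during the stage.

We only need the following relations between the parameters:
\begin{equation}\label{eq:parameters}
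V^3\log N=O(w),\qquad Mw=O(W),\qquad 4w\leq N^{0.04}\,w\leq W\leq N^{0.997}.
\end{equation}
Since $0.415<\log(4/3)<0.416$, we have $w\geq N^{0.95}$, which gives the first relation. The second one holds because $16\cdot(3/4)^{10}<1$. The third one holds for large $N$ because $W/w=\Omega(N^{0.0415})$ and $W=O(N^{1-0.00415})$.

Let $S$ be a set of the stage, so that $|S|\geq W$. For every fine class, we store the list and the number of its points in $S$. Further, the points of $S$ are distributed among $O(V)$ containers, with every point in exactly one of them. There are:
\begin{itemize}
\item one \emph{cold} container for each fine class, which only holds points of that class;
\item one \emph{warm} container for each sector; and
\item one \emph{hot} container.
\end{itemize}
Finally, $S$ has a threshold table, with one entry for each slice. The table may have been computed before some points left $S$. We denote by $T(\theta)$ and $U_J$ the regions that it describes; they satisfy~\eqref{eq:cover}. Between operations, the following invariants hold.

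\begin{enumerate}
\item[I1:] For every direction $\theta$, we have $w<|S\cap T(\theta)|<3w$.
\item[I2:] If a slice $J$ is contained in a sector $I$, then every point of $S\cap U_J$ is in the warm container of $I$ or in the hot container.
\item[I3:] Every point $x$ in the warm container of a sector $I$ satisfies $\rk_S(x,\theta)\leq 3w$ for some $\theta\in I$.
\item[I4:] Every point $x$ in the hot container satisfies $\rk_S(x,\mu)\leq 6w$ for some endpoint $\mu$ of a sector.
\end{enumerate}

Invariants~I1 and~I2 make sweeps fast: the points needed by a small sweep are in few containers. Invariants~I3 and~I4 make detachments fast: the warm and hot points are close to the boundary of the convex hull of $S$. Since ranks do not increase, I3 and~I4 remain true when any points are removed from $S$. The procedure in the next lemma, which we call a \emph{refresh}, restores the other two invariants.

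\begin{lemma}\label{le:refresh}
Suppose that $S$ satisfies I3 and~I4. We can compute a new table and move points between containers so that I1--I4 hold, and keep holding as long as fewer than $w$ points are removed from $S$. Every move is from a cold container to a warm one, or from a warm container to the hot one. The running time is $O(w)$, plus $O(\log N)$ per move.
\end{lemma}

\begin{proof}
We compute the table of the $2w$-thresholds of $S$ with respect to the fine partition. By Lemma~\ref{le:threshold}(a), we have $2w\leq |S\cap T(\theta)|<3w$ for every $\theta$. Hence, I1 holds, and it survives the removal of fewer than $w$ points.

We then process the slices one by one. Let $J$ be a slice, contained in a sector $I$. For each of the two endpoints $\theta$ of $J$, we do the following.
\begin{enumerate}[(1)]
\item From every cold container, we move the points in $T(\theta)$ to the warm container of $I$.
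\item From the warm container of every sector $I'\neq I$, we move the points in $T(\theta)$ to the hot container.
\end{enumerate}
After this, I2 holds for $J$. It still holds after the other slices are processed, because a point leaves a warm container only to enter the hot one, and never leaves the latter. Removing points from $S$ does not affect~I2.

Every moved point $x$ lies in $T(\theta)$. Hence $H(x,\theta)\subseteq T(\theta)$ and $\rk_S(x,\theta)\leq 3w$. As $\theta\in I$, the moves of type~(1) preserve~I3. For a move of type~(2), Invariant~I3 also provides a direction $\theta'\in I'$ with $\rk_S(x,\theta')\leq 3w$. If $\theta$ and $\theta'$ are opposite, then $|S|\leq 6w$ and I4 is trivial. Otherwise, the arc with endpoints $\theta$ and $\theta'$ meets two distinct sectors, so it contains an endpoint $\mu$ of a sector. By Lemma~\ref{le:basic}(a), we have $\rk_S(x,\mu)\leq 6w$, and I4 is preserved.

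The table is computed in $O(V^3\log N)$ time, by Lemma~\ref{le:threshold}(b). Apart from the queries that lead to a move, we make two extreme-point queries for each of the $O(V^3)$ pairs formed by a slice and a container. The time bound follows from~\eqref{eq:parameters}.
\end{proof}

When the stage starts, we insert every point of $P$ into the cold container of its fine class. Then I3 and~I4 hold vacuously, and a refresh establishes all the invariants.

\subsection{Sweeps}\label{sse:sweeps}

The direction at which a sweep reaches its $k$-th point is not known in advance. We first show that a threshold table confines the answer to two slices.

\begin{lemma}\label{le:locate}
Consider a sweep of size $k$ on $S$. Suppose that we have a threshold table over the slices such that $k<|S\cap T(\theta)|<|S|-k$ for every $\theta$. In $O(\log N)$ time, we can find two slices $J_0$ and $J_1$ with the following property. For every set $Y$ with $S\cap(U_{J_0}\cup U_{J_1})\subseteq Y\subseteq S$, we have $|Y|\geq k$, and any $k$ points of $Y$ with the smallest entry times are a correct answer to the sweep.
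\end{lemma}

\begin{proof}
Call a direction $\theta$ \emph{early} if $z\in T(\theta)$, and \emph{late} otherwise. We have $H(z,\theta)\subseteq T(\theta)$ in the first case and $T(\theta)\subseteq H(z,\theta)$ in the second one. The direction $\theta_0$ is early, as $H(z,\theta_0)$ contains at most $k$ points of $S$. The direction $\theta_\pi$ is late, as $H(z,\theta_\pi)$ contains at least $|S|-k$ points of $S$.

Let $J_0$ be a slice containing $\theta_0$. By~\eqref{eq:cover}, we have $H(z,\theta_0)\subseteq U_{J_0}$.

Next, consider the sequence formed by $\theta_0$, by the endpoints of slices that are met during the rotation, and by $\theta_\pi$. We perform a binary search on this sequence, keeping an early direction at the beginning and a late direction at the end of the current range. It ends with two consecutive directions, one early and one late, which belong to a common slice $J_1$. Between them, the continuous function $t\mapsto\langle z-v_{J_1},\theta_t\rangle$ goes from a non-negative to a negative value, so it vanishes at some $t^*$. Thus, $H(z,\theta_{t^*})=T(\theta_{t^*})$. This halfplane is contained in $U_{J_1}$ and has more than $k$ points of $S$.

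By~\eqref{eq:entry}, the set $\{x\in S:\tau(x)\leq t^*\}$ has more than $k$ points and is contained in $U_{J_0}\cup U_{J_1}$, and hence in $Y$. Every other point of $S$ has a larger entry time. The statement follows.
\end{proof}

\begin{lemma}\label{le:sweep}
A sweep of size $k$ on a set $S$ takes $O(k\log(2|S|/k))$ time and leaves every point in its container.
\end{lemma}

\begin{proof}
Suppose first that $k\leq w$. By~I1, and since $|S|\geq W\geq 4w$, the table of $S$ satisfies the hypothesis of Lemma~\ref{le:locate}. Let $J_0$ and $J_1$ be the resulting slices. By~I2, we can take as $Y$ the union of the hot container and of the warm containers of the sectors that contain $J_0$ and $J_1$.

A point with the smallest entry time in a container can be found in $O(\log N)$ time, as follows. If an extreme point in direction $\theta_0$ lies in $H(z,\theta_0)$, then its entry time is $0$. Otherwise, all the points of the container lie in an open halfplane whose boundary passes through $z$, and the point we seek is a point of tangency from $z$. In this way, we take out of each of the at most three containers its first $k$ points, or all its points if they are fewer. We select the first $k$ among the points taken out, and then we put every point back. This takes $O(k\log N)$ time. By~\eqref{eq:parameters}, we have $|S|/k\geq W/w\geq N^{0.04}$, hence $\log N=O(\log(2|S|/k))$.

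Suppose next that $k>w$. We show that $O(k)$ time suffices. If $|S|\leq 3k$, we collect $S$ from its lists and use linear-time selection. Otherwise, we compute a temporary table of the $(k+1)$-thresholds of $S$ with respect to the fine partition, in $O(V^3\log N)=O(k)$ time. By Lemma~\ref{le:threshold}(a), these thresholds satisfy
\[
k<|S\cap T(\theta)|\leq k+w<2k<|S|-k.
\]
Hence, Lemma~\ref{le:locate} applies. The region $U_{J_0}\cup U_{J_1}$ is the union of four thresholds. In $O(V)$ time, we find the fine cells that meet it, and we let $Y$ consist of the points of $S$ in their classes. By Lemma~\ref{le:threshold}(a), we have $|Y|<8k$. We collect $Y$ from the lists and use linear-time selection.
\end{proof}

\subsection{Detachments}\label{sse:detachments}

The next lemma is the reason for the way in which we distribute the points. It says that, no matter how a line cuts $S$, only $O(W)$ points are separated from the majority of their container.

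\begin{lemma}\label{le:minority}
Suppose that $S$ satisfies I3 and~I4, and that a line strictly separates $S$ into two sets $A$ and $B$. Then
\[
\sum_C \min\{|C\cap A|,|C\cap B|\}=O(W),
\]
where the sum ranges over the containers $C$ of $S$.
\end{lemma}

\begin{proof}
If a cold container has points in both $A$ and $B$, then the line meets the cell of its fine class. Hence, the cold containers contribute at most $w$ to the sum. The sectors have $M$ endpoints, so the hot container has at most $6wM$ points, by~I4 and Lemma~\ref{le:basic}(b). For the warm containers, we prove two facts.

\smallskip
\emph{Fact 1: Every warm container has at most $6w+2W$ points.} Let $I$ be a sector with endpoints $\mu$ and $\mu'$. Let $T^*(\theta)$ be the $(3w+1)$-threshold of $S$ with respect to the \emph{coarse} partition. Let $x$ be a point in the warm container of $I$, and let $\theta\in I$ be such that $\rk_S(x,\theta)\leq 3w$. The halfplane $T^*(\theta)$ has more points of $S$ than $H(x,\theta)$, hence it contains $x$. Since $I$ is an arc of the subdivision defined by the coarse corners, \eqref{eq:cover} gives $x\in T^*(\mu)\cup T^*(\mu')$. By Lemma~\ref{le:threshold}(a), each of these two halfplanes has at most $3w+W$ points of $S$.

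\smallskip
Say that a warm container is \emph{mixed} if it has more than $36w$ points in $A$ and more than $36w$ points in $B$.

\smallskip
\emph{Fact 2: At most three warm containers are mixed.} Suppose, for a contradiction, that the warm containers $C_1,C_2,C_3,C_4$ of four sectors, in this circular order, are mixed. Let $Y_i=C_i\cap A$ for $i=1,3$, and let $Y_i=C_i\cap B$ for $i=2,4$. For every point $x$ of these containers, fix a direction $\theta(x)$ in its sector with $\rk_S(x,\theta(x))\leq 3w$.

Choose points $x_i\in Y_i$ independently and uniformly at random. For $i\neq j$, the probability that $x_j\in H(x_i,\theta(x_i))$ is at most $3w/|Y_j|<1/12$. There are $12$ ordered pairs $(i,j)$, so some choice avoids all these events. For this choice, $x_i$ is the unique extreme point of $\{x_1,x_2,x_3,x_4\}$ in direction $\theta(x_i)$, for every $i$. In particular, the four points are in convex position and the four directions are distinct. The directions appear in the circular order of their sectors, and the vertices of a convex polygon appear in the circular order of the directions in which they are extreme. Hence, $x_1x_2x_3x_4$ is a convex quadrilateral, and its diagonals $x_1x_3$ and $x_2x_4$ cross. However, they lie on opposite sides of the separating line, a contradiction.

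\smallskip
By the two facts, the warm containers contribute at most $36wM+3(6w+2W)$ to the sum. By~\eqref{eq:parameters}, the total is $O(W)$.
\end{proof}

We perform the detachment of a set $A$ from $S$ in one of two ways. Let $B=S\setminus A$.

\begin{itemize}
\item The detachment is \emph{small} if $|A|<W$. We delete the points of $A$ from their lists and containers, in $O(|A|\log N)$ time, and we start a new stage with $A$. If $|B|<W$, then we discard the representation of $B$ and start a new stage with $B$, as well. Otherwise, $B$ keeps the representation of $S$, and we refresh it if it has lost at least $w$ points since its last refresh.
\item The detachment is \emph{large} if $|A|\geq W$. Then $|B|\geq W$, and both sets remain in the stage. By scanning $A$, we move its points to new class lists and we find $C\cap A$ for every container $C$. Each container $C$ is handed to the set, $A$ or $B$, that has the majority of its points, with ties broken arbitrarily. The other points of $C$ are moved to a new container, which plays the same role for the other set. If the points to be moved are those of $B$, we find them by scanning the list of $C$, whose length is then at most $2|C\cap A|$. By Lemma~\ref{le:minority}, all this takes $O(|A|+W\log N)$ time. Both $A$ and $B$ inherit I3 and~I4, and we refresh both.
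\end{itemize}

By Lemma~\ref{le:refresh}, all the invariants hold after either kind of detachment. It remains to add up the costs.

\begin{theorem}\label{th:structure}
Consider any on-line sequence of sweeps and detachments that starts from a set of $n$ points in general position. Suppose that the $i$-th sweep has size $k_i$ and is applied to a set of $m_i$ points. Then the sequence can be executed deterministically in $O(n)$ space and in total time
\[
O\Big(n\log n+\sum_i k_i\log\frac{2m_i}{k_i}\Big).
\]
\end{theorem}

\begin{proof}
Lemma~\ref{le:sweep} accounts for the sweeps. We show that all the other work in a stage that starts with $N$ points takes $O(N\log N)$ time, not counting the stages that it starts.
\begin{itemize}
\item The partitions, the sectors, the slices, and the initial containers are constructed in $O(N\log N)$ time.
\item A point leaves the stage at most once. Hence, the small detachments take $O(N\log N)$ time in total, apart from the refreshes.
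\item A large detachment produces two sets with at least $W$ points each, so there are at most $N/W$ large detachments. Their $O(W\log N)$ terms sum up to $O(N\log N)$. Whenever a point belongs to a detached set $A$, the size of its set is at least halved. Hence, the $O(|A|)$ terms also sum up to $O(N\log N)$.
\item There is one initial refresh, there are two for each large detachment, and there are at most $N/w$ caused by small detachments. Their $O(w)$ terms sum up to $O(N)$. Sweeps and large detachments do not change whether a point is cold, warm, or hot. Thus, the refreshes move each point at most twice during the stage, and the moves take $O(N\log N)$ time.
\end{itemize}
We charge $O(\log N)$ to each point of the stage. By~\eqref{eq:parameters}, the successive stages that contain a given point start with $N_1=n,N_2,N_3,\dots$ points, where $N_{j+1}\leq N_j^{0.997}$. Hence, $\sum_j\log N_j=O(\log n)$, and the time bound follows.

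Finally, a set $S$ of a stage uses $O(|S|+V^2)$ space, which is in $O(|S|)$ because $|S|\geq W$. The cells, the sectors, and the slices of a stage use $O(V^2)$ space. We release them when the last set leaves the stage, so they can be charged to one of its sets. Since the sets of the collection are disjoint, the total space is $O(n)$.
\end{proof}

\section{Embedding Outerplanar Graphs}\label{se:embedding}

We now turn to point-set embeddings. We treat maximal outerplane graphs in Section~\ref{sse:maximal} and arbitrary outerplanar graphs in Section~\ref{sse:general}.

\subsection{Maximal Outerplane Graphs}\label{sse:maximal}

The recursion is based on the following way of cutting a point set. Cuts of this kind underlie the earlier algorithms~\cite{bose,cu}. What matters here is that a cut is found by two sweeps whose size depends only on the smaller part. We denote by $\overrightarrow{pq}$ the line through $p$ and $q$, directed from $p$ to $q$.

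\begin{lemma}\label{le:cut}
Let $a,b\geq 0$ be integers, and let $S$ be a set of $a+b+1$ points strictly to the left of $\overrightarrow{pq}$, where $S\cup\{p,q\}$ is in general position. There exist a point $r\in S$ and a division of $S\setminus\{r\}$ into sets $A$ and $B$, with $|A|=a$ and $|B|=b$, such that:
\begin{enumerate}
\item[C1:] $A$ lies strictly to the left of $\overrightarrow{pr}$;
\item[C2:] $B$ lies strictly to the left of $\overrightarrow{rq}$; and
\item[C3:] a line through $r$ strictly separates $A\cup\{p\}$ from $B\cup\{q\}$.
\end{enumerate}
The point $r$ and the smaller of $A$ and $B$ can be found with two sweeps of size $k=\min\{a,b\}+1$ on $S$ and $O(k)$ additional time.
\end{lemma}

\begin{proof}
We assume that $a\leq b$; the other case is the mirror image. To describe the sweeps, we also assume that $pq$ is horizontal, with $p$ to the left of $q$, so that $S$ lies above it.

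The first sweep rotates clockwise around $q$ and starts from the closed halfplane below $pq$, which has no point of $S$. The entry time of a point $x\in S$ is the angle $\angle pqx$. Hence, the sweep returns the set $Q$ of the $a+1$ points of $S$ with the smallest such angles. We let $r$ be the point $x\in Q$ that minimizes $\angle qpx$.

Let $h_0$ be the closed halfplane that is bounded by the line $qr$ and contains $p$. Let $h_1$ be the closed halfplane that is bounded by the line $pr$ and does not contain $q$. A point $x\in S$ is in $h_0$ if and only if $\angle pqx\leq \angle pqr$, and it is in $h_1$ if and only if $\angle qpx\geq\angle qpr$. Therefore,
\begin{equation}\label{eq:sandwich}
S\cap h_0\subseteq Q\subseteq S\cap h_1.
\end{equation}

The second sweep rotates clockwise around $r$ and starts from $h_0=H(r,\theta_0)$. It is a valid sweep, as $|S\cap h_0|\leq a+1$ by~\eqref{eq:sandwich}. Let $\alpha=\angle prq$, so that $h_1=H(r,\theta_\alpha)$. For every $t\in[0,\alpha]$, by~\eqref{eq:sandwich} and Lemma~\ref{le:basic}(a), we have $S\cap h_0\subseteq h_0\cap h_1\subseteq H(r,\theta_t)$. By~\eqref{eq:entry}, it follows that
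\[
R_t:=S\cap H(r,\theta_t)=\{x\in S:\tau(x)\leq t\}.
\]
By~\eqref{eq:sandwich}, we have $|R_0|\leq a+1\leq |R_\alpha|$. By general position, the positive entry times of the points of $S$ are distinct from each other and from $\alpha$. Hence, $|R_t|=a+1$ for all the values $t$ in some open subinterval of $(0,\alpha)$. Fix such a value $t$ for which $r$ is the only point of $S$ on the boundary of $H(r,\theta_t)$. The second sweep returns $R_t$, and we let $A=R_t\setminus\{r\}$ and $B=S\setminus R_t$.

Property~C1 follows from $R_t\subseteq R_\alpha\subseteq h_1$ and from general position. Property~C2 holds because $B$ is disjoint from $R_0$, and hence from $h_0$. Finally, $p$ is in the interior of $h_0$ and on the boundary of $h_1$, while $q$ is on the boundary of $h_0$ and outside $h_1$. Since $\theta_t$ is a positive combination of $\theta_0$ and $\theta_\alpha$, the halfplane $H(r,\theta_t)$ has $p$ in its interior and does not contain $q$. Thus, its boundary satisfies~C3.
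\end{proof}

A \emph{rooted graph} $(G,u,v)$ is either a single edge $uv$, or a maximal outerplane graph in which $v$ immediately follows $u$ in counterclockwise order along the outer cycle. In the latter case, let $uvs$ be the triangle incident to $uv$. Removing the edge $uv$ leaves two rooted graphs $(G_1,u,s)$ and $(G_2,s,v)$ that share only the vertex $s$. We call them the \emph{children} of $(G,u,v)$.

\begin{theorem}\label{th:maximal}
Let $G$ be an $n$-vertex maximal outerplane graph and let $P$ be a set of $n$ points in general position. A point-set embedding of $G$ on $P$ that respects the outerplane embedding of $G$ can be constructed in $O(n\log n)$ time and $O(n)$ space.
\end{theorem}

\begin{proof}
A recursive call receives a rooted graph $(G',u,v)$, the points $p$ and $q$ on which $u$ and $v$ have been placed, and a set $S$ of $|V(G')|-2$ points strictly to the left of $\overrightarrow{pq}$. Unless it is empty, $S$ is a set of the collection of Theorem~\ref{th:structure}. For the first call, we root $G$ at any edge of its outer cycle, we let $p$ and $q$ be counterclockwise consecutive vertices of $\conv(P)$, and we initialize the collection with $S=P\setminus\{p,q\}$. The children of all the rooted graphs that arise, and their sizes, are computed in advance by an $O(n)$-time traversal of the dual tree.

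If $G'$ is a single edge, the call does nothing. Otherwise, let $(G_1,u,s)$ and $(G_2,s,v)$ be the children of $(G',u,v)$, and let $a=|V(G_1)|-2$ and $b=|V(G_2)|-2$. Then $|S|=a+b+1$. We apply Lemma~\ref{le:cut} and place $s$ on $r$. We detach from $S$ the smaller of $A$ and $B$, unless it is empty, and then we detach $\{r\}$ from the remainder, unless $r$ is its only point. Slight translations of the line in~C3 show that both detachments are valid. Finally, we recurse on $(G_1,u,s)$ with $p$, $r$, and $A$, and on $(G_2,s,v)$ with $r$, $q$, and $B$. These calls are valid by~C1 and~C2.

We prove by induction that each call produces a planar drawing of $G'$ inside $\conv(S\cup\{p,q\})$ in which every triangle of $G'$ keeps its orientation and has an interior that is met by no vertex and no edge. This is clear for a single edge. Otherwise, let $K_1=\conv(A\cup\{p,r\})$ and $K_2=\conv(B\cup\{r,q\})$. By~C1, the set $K_1$ meets the triangle $pqr$ exactly in the segment $pr$. By~C2, the set $K_2$ meets it exactly in the segment $rq$. By~C3, we have $K_1\cap K_2=\{r\}$. Further, $pqr$ is oriented counterclockwise. Hence, the drawings of $G_1$ in $K_1$ and of $G_2$ in $K_2$, together with the segment $pq$, form a drawing with the required properties.

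It follows that the $n-2$ triangles of $G$ are bounded faces of the final drawing, with their prescribed orientations. By Euler's formula, there is only one more face. This is the outer face, and it is delimited by the edges that belong to a single triangle, that is, by the outer cycle. Thus, the drawing respects the embedding of $G$.

It remains to bound the cost of the sweeps. Consider a call with $m=a+b+1$ points and assume that $a\leq b$. We regard a term of the form $0\cdot\log(\cdot)$ as zero. Since $m\geq 2a$, we have
\[
(a+1)\log\frac{2m}{a+1}\;\leq\; 2a\log\frac{m}{a}+\log m+1\;\leq\; 2\,(m\log m-a\log a-b\log b)+1.
\]
The two recursive calls receive $a$ and $b$ points. Hence, the right-hand side telescopes over the $n-2$ non-trivial calls, to a total of at most $2n\log n+n$. This also bounds, up to a constant factor, the additional time spent in Lemma~\ref{le:cut}. Theorem~\ref{th:structure} now gives the time and space bounds.
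\end{proof}

\subsection{General Outerplanar Graphs}\label{sse:general}

A standard augmentation extends the result to all outerplanar graphs.

\begin{theorem}\label{th:main}
Let $G$ be an $n$-vertex outerplanar graph and let $P$ be a set of $n$ points in general position. A point-set embedding of $G$ on $P$ in which every vertex is incident to the outer face can be constructed deterministically in $O(n\log n)$ time and $O(n)$ space. If $G$ is connected and has a prescribed outerplane embedding, then the drawing can be required to respect it.
\end{theorem}

\begin{proof}
We can assume that $n\geq 3$. If $G$ is disconnected, we connect it by adding bridges, which preserves outerplanarity. If no embedding is prescribed, we obtain one in $O(n)$ time from a planar embedding of $G$ plus a vertex adjacent to all the others~\cite{ht}.

We traverse the boundary of the outer face and select the first occurrence of each vertex. A simple closed curve that follows this boundary within the outer face, and touches $G$ exactly at the selected occurrences, encloses $G$. For any two vertices that are consecutive on the curve, we add the piece of the curve between them as an edge, unless they are already adjacent. In the latter case, the region between their edge and the piece contains no vertex, since all the vertices are on the curve. The outer face is now delimited by a Hamiltonian cycle, and we triangulate the internal faces.

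In $O(n)$ time, we have obtained a maximal outerplane graph that contains $G$ with its embedding. We apply Theorem~\ref{th:maximal} to it and remove the added edges.
\end{proof}

The running time is optimal in the algebraic decision tree model, by the lower bound in~\cite{bms}. In fact, it is optimal for each $2$-connected outerplanar graph individually. In a point-set embedding of such a graph on points of a parabola, the outer cycle has no crossings, so it visits the points in the order in which they appear on their convex hull. Hence, the embedding sorts them.

\subsubsection*{Relation to earlier data structures.} Several ingredients of Section~\ref{se:structure} have well-known precedents. The thresholds play the role of a shallow cutting~\cite{matousek}, and recomputing such a structure after enough deletions is a technique of Agarwal and Matou\v{s}ek~\cite{am}. Storing a point according to the range of directions in which it is relevant is the idea behind the interval tree of Chan~\cite{chan}, which is also used in~\cite{bj,jb}. Our warm and hot containers can be seen as such a tree with two levels, built on the nearly extreme points. Those data structures are designed for updates of single points. The new element here is Lemma~\ref{le:minority}, which shows that the same organization also withstands a cut by an arbitrary line.

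\section{Conclusions}\label{se:conclusions}

We have shown that the time needed to embed an $n$-vertex outerplanar graph on $n$ given points in general position is $\Theta(n\log n)$, the same as for trees. The upper bound rests on a data structure for point sets that are repeatedly cut by lines, whose total cost does not depend on how unbalanced the cuts are. Two questions seem natural.

First, is there a simple optimal algorithm? Ours relies on the data structure of Brodal and Jacob, and the exponents in~\eqref{eq:parameters}, which we did not try to optimize, lead to very large constants. It determines the asymptotic complexity of the problem, but it is not meant to be implemented as it stands.

Second, can a point-set embedding of an outerplanar graph be constructed in $o(n\log n)$ time on the word RAM, when the points have integer coordinates? The lower bound does not apply in that model. However, a balanced dual tree forces the recursion of Section~\ref{se:embedding} to spend linear time on each of $\Theta(\log n)$ levels, so a faster algorithm along these lines would have to perform many levels of cuts at once.

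\begin{thebibliography}{10}

\bibitem{am}
Agarwal, P.K., Matou\v{s}ek, J.: Dynamic half-space range reporting and its applications. Algorithmica 13(4), 325--345 (1995)

\bibitem{bv}
Biedl, T., Vatshelle, M.: The point-set embeddability problem for plane graphs. In: SoCG '12. pp. 41--50. ACM (2012)

\bibitem{bose}
Bose, P.: On embedding an outer-planar graph in a point set. Comput. Geom. 23(3), 303--312 (2002). Preliminary version in GD '97

\bibitem{bms}
Bose, P., McAllister, M., Snoeyink, J.: Optimal algorithms to embed trees in a point set. J. Graph Algorithms Appl. 1(2), 1--15 (1997)

\bibitem{bj}
Brodal, G.S., Jacob, R.: Dynamic planar convex hull. In: FOCS '02. pp. 617--626. IEEE (2002)

\bibitem{cabello}
Cabello, S.: Planar embeddability of the vertices of a graph using a fixed point set is NP-hard. J. Graph Algorithms Appl. 10(2), 353--363 (2006)

\bibitem{cu}
Casta\~neda, N., Urrutia, J.: Straight line embeddings of planar graphs on point sets. In: CCCG '96. pp. 312--318 (1996)

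\bibitem{chan}
Chan, T.M.: Dynamic planar convex hull operations in near-logarithmic amortized time. J. ACM 48(1), 1--12 (2001)

\bibitem{ddkps}
Depian, T., Dorfer, J., Klemz, B., Pfretzschner, M., Schlipf, L.: Point set embeddability with list constraints. CoRR abs/2607.24182 (2026)

\bibitem{gmpp}
Gritzmann, P., Mohar, B., Pach, J., Pollack, R.: Embedding a planar triangulation with vertices at specified points. Amer. Math. Monthly 98(2), 165--166 (1991)

\bibitem{ht}
Hopcroft, J.E., Tarjan, R.E.: Efficient planarity testing. J. ACM 21(4), 549--568 (1974)

\bibitem{iptt}
Ikebe, Y., Perles, M.A., Tamura, A., Tokunaga, S.: The rooted tree embedding problem into points in the plane. Discrete Comput. Geom. 11, 51--63 (1994)

\bibitem{jb}
Jacob, R., Brodal, G.S.: Dynamic planar convex hull. CoRR abs/1902.11169 (2019)

\bibitem{lms}
Lo, C.Y., Matou\v{s}ek, J., Steiger, W.: Algorithms for ham-sandwich cuts. Discrete Comput. Geom. 11, 433--452 (1994)

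\bibitem{matousek}
Matou\v{s}ek, J.: Reporting points in halfspaces. Comput. Geom. 2(3), 169--186 (1992)

\bibitem{willard}
Willard, D.E.: Polygon retrieval. SIAM J. Comput. 11(1), 149--165 (1982)

\end{thebibliography}

\end{document}
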